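# Almost isometric minimality: tails suffice, and symmetry forces ℓ_p

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pelczar proved that a Banach space saturated with $C$-subsymmetric sequences contains a $(C^2+\varepsilon)$-minimal subspace. We strengthen this theorem, and its extensions by Ferenczi and by Ferenczi and Rosendal, at the almost isometric end $C\to1$. Equivalence to all subsequences can be replaced by embeddability into tails. The conclusion also improves: a single space embeds almost isometrically into every subspace of some subspace. If the saturating sequences are almost symmetric, that space can be taken to be $c_0$ or $\ell_p$. Both results are characterizations, and the second fails for subsymmetric sequences.

## 1. Introduction

Banach spaces are real and infinite-dimensional. A *subspace* is closed and infinite-dimensional, and it is *cofinite* if it has finite codimension. Square brackets denote closed linear span. A space is *saturated* with sequences of some kind if each of its subspaces contains one.

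A *$\lambda$-embedding* is a linear map $T$ with $\lambda^{-1}\|x\|\le\|Tx\|\le\lambda\|x\|$. A space is *$\lambda$-minimal* if it $\lambda$-embeds into each of its subspaces, and *minimal* if it embeds isomorphically into each of them.

A basic sequence $(z_n)$ is *$\lambda$-subsymmetric* if it is unconditional and $\lambda$-equivalent to all its subsequences. It is *$\lambda$-symmetric* if $\|\sum\pm a_nz_{\pi(n)}\|\le\lambda\|\sum a_nz_n\|$ for all signs, all permutations $\pi$ and all $a\in c_{00}$.

We say that a Banach space $Z$ **fills** $M$ if, for every $\varepsilon>0$, $Z$ $(1+\varepsilon)$-embeds into every subspace of $M$. Composing embeddings shows that $Z$ is then $(1+\varepsilon)$-minimal for every $\varepsilon$. Likewise, for every $\varepsilon$, $M$ is saturated with $(1+\varepsilon)$-minimal copies of $Z$.

### Previous results

* Pelczar [P] proved that a space saturated with $C$-subsymmetric sequences has, for each $\varepsilon>0$, a $(C^2+\varepsilon)$-minimal subspace.
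* Ferenczi [F] obtained a minimal subspace from saturation with basic sequences whose span embeds into the span of *every subsequence*.
* Ferenczi and Rosendal [FR] proved that a space without minimal subspaces contains a *tight* basic sequence $(e_n)$. This means that for every $Y$ there are successive intervals $I_j$ such that $Y$ does not embed into $[e_n:n\notin\bigcup_{j\in A}I_j]$ for any infinite $A$. Versions for other kinds of embeddings are in [CF].

To produce a minimal subspace, all these results require embeddings that avoid infinitely many prescribed intervals. From embeddings that avoid just one interval, the fifth dichotomy of [FR] gives a *locally* minimal subspace, that is, one crudely finitely representable in all its subspaces. A locally minimal space need not have a minimal subspace [FS].

A space with a symmetric basis need not contain $c_0$ or any $\ell_p$ [FJ]. For spaces saturated with almost symmetric sequences, the strongest earlier conclusion I know is Pelczar's.

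### New results

**Theorem A.** *For a Banach space $E$ the following are equivalent.*

1. *For every $\varepsilon>0$, every basic sequence in $E$ has a block sequence $(y_n)$ such that $[y_n]_{n\ge1}$ $(1+\varepsilon)$-embeds into $[y_n]_{n\ge k}$ for every $k$.*
2. *Every subspace of $E$ has a subspace that is filled by some Banach space.*

Condition (1) involves only the tails, and the embeddings need not respect the basis. For an individual basis this is much weaker than Ferenczi's condition. For example, $\ell_1(\ell_2)$ embeds isometrically into every tail of its natural basis, although a subsequence spans $\ell_2$.

**Theorem B.** *For a Banach space $E$ the following are equivalent.*

1. *For every $\varepsilon>0$, $E$ is saturated with $(1+\varepsilon)$-symmetric sequences.*
2. *Every subspace of $E$ has a subspace that is filled by $c_0$ or by some $\ell_p$, $1\le p<\infty$.*

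The next corollary treats Pelczar's own hypothesis. Her theorem gives a $(1+\varepsilon)$-minimal space that depends on $\varepsilon$. Here one space serves for all $\varepsilon$.

**Corollary C.** *If $E$ is saturated with $(1+\varepsilon)$-subsymmetric sequences for every $\varepsilon>0$, then some Banach space fills a subspace of $E$.*

**Corollary D.** *Every Banach space has a subspace $M$ of one of the following mutually exclusive types, all of which occur.*

* (I) *$M$ is filled by $c_0$ or by some $\ell_p$.*
* (II) *$M$ is filled by some space, and for some $\varepsilon>0$ it contains no $(1+\varepsilon)$-symmetric sequence.*
* (III) *$M$ has a basis, and for some $\varepsilon>0$ no block subspace $(1+\varepsilon)$-embeds into all of its own tails.*

**Corollary E.** *A space with a $1$-symmetric basis that is $(1+\varepsilon)$-minimal for every $\varepsilon>0$ is isometric to $c_0$ or to some $\ell_p$.*

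Proposition 7 shows that "symmetric" cannot be replaced by "subsymmetric" in Theorem B.

**Scope.** The improvement concerns constants tending to $1$. For a fixed $C>1$, I do not lower Pelczar's constant $C^2$. I also do not know whether the fixed-constant versions of A(1) and B(1) yield, respectively, a minimal subspace and a copy of $c_0$ or $\ell_p$.

**Method.** We assign a cost to extending one finite configuration of vectors to another, while carrying along an infinite-dimensional subspace in which later extensions take place. We stabilize this cost by the argument of Maurey [M] and Pelczar [P]. A chain of configurations with summable costs then converges to a space that fills the stabilizing subspace. Each theorem follows by constructing such a chain.

## 2. The cost of an extension

In this section $E$ is separable. A *$\delta$-isometry* means an $e^\delta$-embedding, so errors add under composition.

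A *tuple* is a finite, possibly empty, linearly independent sequence $s=(s_1,\dots,s_k)$ in $E$. We write $|s|=k$, $s|_l=(s_1,\dots,s_l)$ and $s^\frown g=(s_1,\dots,s_k,g)$. Tuples of a given length carry the norm topology.

For each tuple $s$, fix biorthogonal functionals $s_i^*\in E^*$ and put $s^\perp=\bigcap_i\ker s_i^*$. For $s'$ of the same length, define
$$U_{s,s'}x=x+\sum_i s_i^*(x)(s_i'-s_i).$$
This operator sends $s$ to $s'$ and fixes $s^\perp$ pointwise. It preserves every subspace containing $s$ and $s'$, and it tends to the identity in norm as $s'\to s$. Composing with it gives the following fact.

**(P)** *Let $T$ be a $\delta$-isometry into a subspace $N$, let $t$ be a tuple in its domain, and let $\delta'>\delta$. For every $s'$ in $N$ close enough to $Tt$, there is a $\delta'$-isometry into $N$, with the same domain, that sends $t$ to $s'$.*

**Definition.** Let $s,t$ be tuples with $k=|s|\le|t|$, and let $W$ be a subspace. A *$\delta$-realization of $t$ over $s$ in $W$* is a $\delta$-isometry $T:[t]+V\to E$, where $V$ is a subspace, such that
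$$Tt_i=s_i\quad(i\le k),\qquad Tt_i\in W\quad(i>k),\qquad T(V)\subset W.$$
We call $V$ the *reserve*. It can always be replaced by a smaller subspace.

For a subspace $N$ and a cofinite $W\subset N$, let $r_N^W(s,t)$ be the minimum of $1$ and the infimum of those $\delta$ for which such a realization exists with reserve contained in $N$. This quantity increases when $W$ shrinks. Put
$$\rho_N(s,t)=\sup\{r_N^W(s,t):W\text{ cofinite in }N\}.$$

**Lemma 1.**

* (a) *$\rho_N$ is continuous, and $r_N^W$ is continuous at $(s,t)$ whenever $W\subset s^\perp$.*
* (b) *If $L\cap N$ is cofinite in $L$, then $\rho_N\le\rho_L$.*
* (c) *There is a subspace $M$ such that $\rho_N=\rho_M$ for every subspace $N\subset M$.*

*Proof.* (a) Let $W\subset s^\perp$, and shrink all reserves so that they lie in $t^\perp$. For $(s',t')$ near $(s,t)$, the correspondence
$$T\mapsto U_{s,s'}\,T\,U_{t,t'}^{-1}$$
and its inverse exchange realizations of $t$ over $s$ in $W$ with realizations of $t'$ over $s'$ in $W$. The resulting change in $\delta$ tends to $0$ as $(s',t')\to(s,t)$, uniformly in $W$. The supremum defining $\rho_N$ may be restricted to $W\subset s^\perp$, so both assertions follow.

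(b) If $W$ is cofinite in $N$, then $W\cap L$ is cofinite in $L$. A realization in $W\cap L$ with reserve $V\subset L$ restricts to a realization in $W$ with reserve $V\cap N$.

(c) Enumerate the triples $(s,t,q)$, where $(s,t)$ ranges over a countable dense set of pairs and $q\in\mathbb Q$. Put $M_0=E$. For the $n$-th triple, choose a subspace $M_n\subset M_{n-1}$ with $\rho_{M_n}(s,t)>q$ if one exists. Otherwise put $M_n=M_{n-1}$. Let $M$ be the closed span of linearly independent vectors $v_n\in M_n$. Each $M\cap M_n$ is cofinite in $M$.

Let $N\subset M$. By (b), $\rho_M\le\rho_N$. Suppose that $\rho_N(s,t)>q$ for the $n$-th triple. By (b), the same inequality holds for $N\cap M_{n-1}$. It therefore holds for $M_n$ by construction, and for $M$ by (b). Thus $\rho_N=\rho_M$ on a dense set, and (a) finishes the proof. ∎

Fix such an $M$ and write $\rho=\rho_M$.

**Lemma 2.**

* (a) *If $\rho(s,t)<\delta\le1$ and $N\subset M$ is any subspace, there is a $\delta$-realization of $t$ over $s$ in $N$ with reserve contained in $N$.*
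* (b) *If $|s|\le|t|\le|u|$, then $\rho(s,u)\le\rho(s,t)+\rho(t,u)$.*
* (c) *If $T:[s]+V\to M$ is a $\delta$-isometry and $V$ is a subspace of $M$, then $\rho(s,Ts)\le\delta$.*

*Proof.* (a) We have $r_N^N\le\rho_N=\rho$.

(b) We may assume that the right side is less than $1$. Let $W$ be cofinite in $M$. By (a), realize $t$ over $s$ in $W$ by a map $T_1$ with reserve $V_1\subset M$. Then realize $u$ over $t$ in $V_1$ by a map $T_2$ with reserve in $V_1$. The composition $T_1T_2$ realizes $u$ over $s$ in $W$. The two errors can be taken arbitrarily close to $\rho(s,t)$ and $\rho(t,u)$.

(c) For $W$ cofinite in $M$, the restriction of $T^{-1}$ to $[Ts]+T(V\cap W)$ realizes $Ts$ over $s$ in $W$. ∎

**Lemma 3 (chains).** *Let $t^j$ be tuples with $|t^j|=j$ such that*
$$\sum_j\rho(t^j,t^{j+1})<\infty\qquad\text{and}\qquad\rho(\emptyset,t^j)\to0.$$
*Then $\|a\|_Z=\lim_j\|\sum_ia_it_i^j\|$ defines a norm on $c_{00}$, and the completion $Z$ fills $M$.*

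*Proof.* Put
$$\varepsilon_j=\rho(t^j,t^{j+1})+2^{-j},\qquad \eta_J=\rho(\emptyset,t^J)+2^{-J}+\sum_{j\ge J}\varepsilon_j.$$
Then $\eta_J\to0$. Fix a subspace $N\subset M$ and $J$ with $\eta_J<1$.

By Lemma 2(a), there is a realization $T_J:[t^J]+V_J\to N$ of $t^J$ over $\emptyset$, with error $\rho(\emptyset,t^J)+2^{-J}$ and $V_J\subset N$. Inductively, for $j\ge J$, there are $\varepsilon_j$-realizations of $t^{j+1}$ over $t^j$ in $V_j$,
$$T_{j+1}:[t^{j+1}]+V_{j+1}\to[t^j]+V_j,\qquad V_{j+1}\subset V_j.$$

For $0\ne a\in c_{00}$ and large $j$, these maps show that $\log\|\sum a_it_i^j\|$ changes by at most $\varepsilon_j$ when $j$ increases by one. So the limit defining $\|a\|_Z$ exists and is positive, and it is a norm.

Each $S_j=T_JT_{J+1}\cdots T_j$ is an $\eta_J$-isometry into $N$. Since $T_{j+1}t_i^{j+1}=t_i^j$ for $i\le j$, the vector $u_i=S_jt_i^j$ does not depend on $j\ge\max(i,J)$. Letting $j\to\infty$, we see that $a\mapsto\sum a_iu_i$ extends to an $\eta_J$-isometry of $Z$ into $N$. ∎

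## 3. Proof of Theorem A

**(2)⇒(1).** Let $(x_n)$ be a basic sequence, let $Z$ fill $M\subset[x_n]$, and let $\delta>0$. Take a $\delta$-isometric copy of $Z$ in $M$. By the usual gliding hump argument, it contains a basic sequence $(v_n)$ that is $e^\delta$-equivalent to a block sequence $(y_n)$ of $(x_n)$. For each $k$, compose $\delta$-isometries
$$[y_n]\to[v_n]\to Z\to[v_n]_{n\ge k}\to[y_n]_{n\ge k}.$$
Since $\delta$ is arbitrary, (1) follows.

**(1)⇒(2).** Condition (1) passes to subspaces. So we may assume that $E$ is separable, and it suffices to fill the subspace $M$ of Section 2.

We first choose a basic sequence so sparse that $\rho$ can be estimated from a single cofinite subspace. Call a tuple $s$ *$m$-regular* if
$$m^{-1}\sum|a_i|\le\Big\|\sum a_is_i\Big\|\le m\sum|a_i|\qquad\text{for all scalars }a_i.$$

**Lemma 4.** *There are a basic sequence $(x_n)$ in $M$, with basis constant at most $2$, and cofinite subspaces $W_m\subset M$ containing $[x_n]_{n>m}$, such that*
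$$\rho(s,t)\le r_M^{W_m}(s,t)+1/m\tag{3.1}$$
*for all $m$-regular tuples $s,t$ in $[x_1,\dots,x_m]$ with $|s|\le|t|$.*

*Proof.* Suppose $x_1,\dots,x_m$ have been chosen. The pairs in question form a compact set. For each pair $(s,t)$, choose a cofinite $W\subset M\cap s^\perp$ with
$$\rho(s,t)<r_M^W(s,t)+1/m.$$
By Lemma 1(a), this inequality persists on a neighbourhood of $(s,t)$. Take a finite subcover, and let $W_m$ be the intersection of the corresponding subspaces $W$. Choose $x_{m+1}\in W_1\cap\dots\cap W_m$ by Mazur's construction of basic sequences. ∎

The next lemma lengthens a tuple at small cost. Its dimension count is in the spirit of Casazza's criterion, used in [G].

**Lemma 5.** *Let $(y_n)$ be a block sequence of $(x_n)$, and let $\delta>0$. Suppose there is a $\delta$-isometry $T:[y_n]_{n\ge1}\to[y_n]_{n\ge2}$. Then for every tuple $s$ in $\operatorname{span}(y_n)$ there is $g\in\operatorname{span}(y_n)$ such that $s^\frown g$ is a tuple and $\rho(s,s^\frown g)\le3\delta$.*

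*Proof.* By (P), we may assume that $Ts$ lies in $\operatorname{span}(y_n)$ and that $T$ is a $\delta'$-isometry, where $\delta'=5\delta/4$.

Let $Q_n$ be the basis projection onto $[y_1,\dots,y_n]$, so $\|Q_n\|\le2$. Take $n$ so large that $Q_n$ fixes $s$ and $Ts$. The operator $Q_nT$ maps $[y_1,\dots,y_n]$ into $[y_2,\dots,y_n]$. Hence there is a unit vector $g\in[y_1,\dots,y_n]$ with $Q_nTg=0$.

For $f\in[s]$ and $a\in\mathbb R$,
$$\|f\|\le e^{\delta'}\|Tf\|=e^{\delta'}\|Q_nT(f+ag)\|\le2e^{2\delta'}\|f+ag\|.$$
Consequently $|a|\le(1+2e^{2\delta'})\|f+ag\|$. Thus $s^\frown g$ is a tuple, and both it and $Ts$ are $m_0$-regular for some $m_0$ independent of $n$.

Let $m\ge n$ be the largest index in the support of $y_n$ with respect to $(x_i)$. Choose $n$ so large that $m\ge m_0$ and $1/m\le\delta/2$. The map $T$ sends both $g$ and the cofinite subspace $V=\ker Q_nT$ of $[y_i]$ into $[y_i]_{i>n}\subset W_m$. It therefore restricts to a $\delta'$-realization of $s^\frown g$ over $Ts$ in $W_m$. By (3.1),
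$$\rho(Ts,s^\frown g)\le\delta'+\delta/2.$$
Also $\rho(s,Ts)\le\delta'$ by Lemma 2(c). Lemma 2(b) now gives $\rho(s,s^\frown g)\le3\delta$. ∎

Put $\delta_j=2^{-j-1}$ for $j\ge0$. By hypothesis, choose block sequences $(y_n^j)_n$ of $(x_n)$ such that $Y_j=[y_n^j]_n$ admits a $\delta_j$-isometry into each of its tails. We claim that
$$\rho(\emptyset,t)\le\delta_j\qquad\text{for every tuple $t$ in }\operatorname{span}(y_n^j)_n.\tag{3.2}$$
Indeed, for all large $m$, the tuple $t$ is $m$-regular and lies in $[x_1,\dots,x_m]$. Since $W_m$ contains a tail of $Y_j$, we have $r_M^{W_m}(\emptyset,t)\le\delta_j$. Apply (3.1) and let $m\to\infty$.

We now construct tuples $t^j$ of length $j$ in $\operatorname{span}(y_n^j)_n$, starting with $t^0=\emptyset$. Suppose $t^j$ is given. By (3.2), Lemma 2(a) and (P), there is a $2\delta_j$-isometry
$$T:[t^j]+V\to Y_{j+1},\qquad V\subset M,$$
such that $s=Tt^j$ lies in $\operatorname{span}(y_n^{j+1})_n$. Lemma 2(c) gives $\rho(t^j,s)\le2\delta_j$. Lemma 5 provides $t^{j+1}=s^\frown g$ with $\rho(s,t^{j+1})\le3\delta_{j+1}$.

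Hence $\rho(t^j,t^{j+1})\le4\delta_j$, and $\rho(\emptyset,t^j)\le\delta_j$ by (3.2). By Lemma 3, some space fills $M$. ∎

## 4. Proof of Theorem B

We need an infinite-dimensional block subspace in which every vector splits into two copies of itself in an $\ell_p$ manner. The approximate eigenvector argument below comes from Lemberg's proof [L] of Krivine's theorem.

A *copy* of $v\in c_{00}$ is a vector obtained by permuting its coordinates. We write $x\oplus y$ for a sum of disjointly supported copies of $x$ and $y$.

**Lemma 6.** *Let $\nu$ be a $1$-symmetric norm on $c_{00}$. There is $p\in[1,\infty]$ such that, for every $\eta>0$, some block sequence $(u_i)$ of the unit vector basis has the following property. For all $v\in\operatorname{span}(u_i)$, $w\in c_{00}$ and $\alpha,\beta\in\mathbb R$, writing $\gamma=\|(\alpha,\beta)\|_p$,*
$$|\nu(w\oplus\alpha v\oplus\beta v)-\nu(w\oplus\gamma v)|\le\eta\,\nu(w\oplus\gamma v).$$

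*Proof.* Define the pseudometric
$$d(x,y)=\sup_{w\in c_{00}}|\nu(w\oplus x)-\nu(w\oplus y)|.$$
It is homogeneous, and it is unchanged by permutations or sign changes in either argument. Moreover,
$$d(x,y)\le\nu(x-y),\qquad d(x\oplus x',y\oplus y')\le d(x,y)+d(x',y').$$

It suffices to find $p$ and $\nu$-unit vectors $x_k\in c_{00}$ such that
$$\sup_{\|(\alpha,\beta)\|_p=1}d(\alpha x_k\oplus\beta x_k,x_k)\to0.\tag{4.1}$$
Indeed, let the $u_i$ be successive copies of such vectors for which the supremum is at most $2^{-i}\eta$. If $v=\sum c_iu_i$, then $|c_i|\le\nu(v)$, so
$$d(\alpha v\oplus\beta v,\gamma v)\le\gamma\sum_i|c_i|2^{-i}\eta\le\eta\gamma\,\nu(v)\le\eta\,\nu(w\oplus\gamma v).$$

To prove (4.1), index the coordinates by $\mathbb Q/\mathbb Z$. Let $X$ be the completion of the finitely supported complex functions on this set under the norm $\nu(|x|)$. Put $(D_nx)(q)=x(nq)$. Then $D_nx$ is a disjoint sum of $n$ copies of $x$, and
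$$\|D_n\|\le n,\qquad D_nD_m=D_{nm},\qquad|D_nx|=D_n|x|.$$

These commuting operators have a common sequence of approximate eigenvectors. To see this, suppose $D_1,\dots,D_n$ have one, with eigenvalues $\lambda_1,\dots,\lambda_n$. Their joint eigenspace in $\ell_\infty(X)/c_0(X)$ is then nonzero, closed and invariant under $D_{n+1}$. A boundary point $\lambda_{n+1}$ of the spectrum of the restriction of $D_{n+1}$ is an approximate eigenvalue. Choosing suitable terms of representatives gives common approximate eigenvectors in $X$ for $D_1,\dots,D_{n+1}$.

By diagonalization and density, there are finitely supported unit vectors $x_k$ with $D_nx_k-\lambda_nx_k\to0$ for every $n$. Replace $x_k$ by $|x_k|$ and put $\mu_n=|\lambda_n|$. Then $x_k\ge0$ and
$$D_nx_k-\mu_nx_k\to0\qquad(k\to\infty).$$
The sequence $\mu_n=\lim_k\nu(D_nx_k)$ is nondecreasing, satisfies $\mu_{nm}=\mu_n\mu_m$, and has $1\le\mu_n\le n$. Comparing powers of $n$ with powers of $2$ gives $\mu_n=n^{1/p}$ for some $p\in[1,\infty]$.

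Suppose $p=\infty$. For $\max(|\alpha|,|\beta|)=1$,
$$\nu(w\oplus x_k)\le\nu(w\oplus\alpha x_k\oplus\beta x_k)\le\nu(w\oplus D_2x_k).$$
Since $d(D_2x_k,x_k)\to0$, (4.1) follows.

Suppose $p<\infty$. Let $l,m\ge1$ and $n=l+m$, and put $\alpha=(l/n)^{1/p}$, $\beta=(m/n)^{1/p}$. Since $D_lx_k\oplus D_mx_k$ is a copy of $D_nx_k$,
$$d(\alpha x_k\oplus\beta x_k,x_k)\le n^{-1/p}\big[\nu(\mu_lx_k-D_lx_k)+\nu(\mu_mx_k-D_mx_k)+\nu(D_nx_k-\mu_nx_k)\big]\to0.$$
Up to signs, these pairs $(\alpha,\beta)$ are dense in the unit sphere of $\ell_p^2$. The left side is Lipschitz in $(\alpha,\beta)$, uniformly in $k$. So the convergence is uniform on the sphere, which is (4.1). ∎

**Proof of Theorem B.** The implication (2)⇒(1) is immediate. Assume (1). As before, we may take $E$ separable, and it suffices to find one subspace filled by $c_0$ or by some $\ell_p$.

If $E$ has a subspace isomorphic to $\ell_1$, then $\ell_1$ fills that subspace, by the minimality of $\ell_1$ and James's distortion theorem [J]. So assume that $E$ contains no copy of $\ell_1$. Every symmetric basic sequence in $E$ is then weakly null, because a bounded unconditional basic sequence that is not weakly null has a subsequence equivalent to the $\ell_1$ basis.

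*Step 1: choice of sequences.* Let $M$ and $\rho$ be as in Section 2, and put $\delta_j=2^{-j-1}$. Choose $e^{\delta_j}$-symmetric sequences $(z_n^j)_n$ in $M$, and put $X_j=\operatorname{span}(z_n^j)_n$. Supports and copies in $X_j$ refer to this sequence.

For $x\in X_j$, let $\nu_j(x)$ be the supremum of the norms of all signed permutations of $x$. This is a $1$-symmetric norm, and $\|x\|\le\nu_j(x)\le e^{\delta_j}\|x\|$. Let $p_j$ be the exponent given for it by Lemma 6. After passing to a subsequence and relabelling, we may assume that $|1/p_j-1/p|\le\delta_j$ for some $p\in[1,\infty]$. The norms $\|\cdot\|_{p_j}$ and $\|\cdot\|_p$ on $\mathbb R^2$ then differ by a factor of at most $e^{\delta_j}$.

Let $G_j\subset X_j$ be the linear span of the block sequence from Lemma 6 with $\eta=1-e^{-\delta_j}$. Suppose that $v\in G_j$, that $v'$ is a copy of $v$, and that $w,v,v'\in X_j$ have disjoint supports. Then
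$$e^{-3\delta_j}\big\|w+\|(\alpha,\beta)\|_p\,v\big\|\le\|w+\alpha v+\beta v'\|\le e^{3\delta_j}\big\|w+\|(\alpha,\beta)\|_p\,v\big\|.\tag{4.2}$$
The three factors $e^{\delta_j}$ come from Lemma 6, from replacing $p_j$ by $p$, and from replacing $\nu_j$ by the original norm.

*Step 2: moving the end of a tuple.* Let $t$ be a tuple in $X_j$, and let $0\le k\le|t|$. Suppose that, for some $m\ge0$, the vectors $t_i$ with $i\le k$ are supported in $[1,m]$ and the others are supported after $m$. We claim that
$$\rho(t|_k,t)\le\delta_j.\tag{4.3}$$

Let $P_n$ fix $z_i^j$ for $i\le m$ and send $z_i^j$ to $z_{i+n}^j$ for $i>m$. It extends to a $\delta_j$-isometry on $\overline{X_j}$. Let $W$ be cofinite in $M$. For $i>k$, the vectors $P_nt_i$ tend weakly to $0$. Since $M/W$ is finite-dimensional, there are $w_{i,n}\in W$ with $\|w_{i,n}-P_nt_i\|\to0$. The map
$$x\mapsto P_nx+\sum_{i>k}t_i^*(x)(w_{i,n}-P_nt_i)$$
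realizes $t$ over $t|_k$ in $W$, with reserve $P_n^{-1}(W)\cap t^\perp$ and error $\delta_j+o(1)$. This proves (4.3). In particular, $\rho(\emptyset,t)\le\delta_j$ for every tuple $t$ in $X_j$.

*Step 3: the chain.* We construct tuples $t^j$ of length $j$ in $X_j$ whose last vector is supported after all the others. Let $t^1$ consist of any nonzero vector of $X_1$.

Suppose $t=t^j$ is given, and put $G=\overline{G_{j+1}}$. By (4.3), Lemma 2(a) and (P), there is a $2\delta_j$-isometry
$$T_1:[t|_{j-1}]+V_1\to G,\qquad V_1\subset M,$$
with $T_1t_i\in G_{j+1}$ for $i<j$. Let $G'$ be a tail of $G$ supported after these vectors. Then $V_1'=V_1\cap T_1^{-1}(G')$ is cofinite in $V_1$.

Again by (4.3) and Lemma 2(a), there is a $2\delta_j$-realization $T_2$ of $t$ over $t|_{j-1}$ in $V_1'$, with reserve $V_2\subset M$. The composition $T_1T_2$ sends $t_i$ to $T_1t_i$ for $i<j$, and sends $t_j$ into $G'$. Use (P) to truncate this last image. We obtain a $5\delta_j$-isometry
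$$T:[t]+V_2\to G$$
such that $s=Tt$ lies in $G_{j+1}$ and $s_j$ is supported after $s_1,\dots,s_{j-1}$.

Let $v'\in X_{j+1}$ be a copy of $s_j$ supported after $s_j$, and put $t^{j+1}=s^\frown v'$. By Lemma 2(b), Lemma 2(c) and (4.3),
$$\rho(t^j,t^{j+1})\le\rho(t^j,s)+\rho(s,t^{j+1})\le5\delta_j+\delta_{j+1}.$$
Lemma 3 now gives a space $Z$ that fills $M$.

*Step 4: the limit norm.* Put $N_j(a_1,\dots,a_j)=\|\sum_{i\le j}a_it_i^j\|$. Apply (4.2) in $X_{j+1}$ with $w=\sum_{i<j}a_is_i$ and $v=s_j$, and recall that $s$ is the image of $t^j$ under a $5\delta_j$-isometry. It follows that
$$N_{j+1}(a_1,\dots,a_{j+1})\quad\text{and}\quad N_j\big(a_1,\dots,a_{j-1},\|(a_j,a_{j+1})\|_p\big)$$
differ by a factor of at most $e^{7\delta_j}$.

Let $a\in c_{00}$ vanish before the coordinate $J$. Iterating this estimate down to level $J$ gives
$$e^{-\theta_J}\|t_J^J\|\,\|a\|_p\le\|a\|_Z\le e^{\theta_J}\|t_J^J\|\,\|a\|_p,\qquad\theta_J=7\sum_{j\ge J}\delta_j.$$
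Since $\theta_J\to0$, the space $Z$ contains almost isometric copies of $\ell_p$, or of $c_0$ if $p=\infty$. That space therefore fills $M$. ∎

## 5. Sharpness and the corollaries

Let $f(l)=\log_2(l+1)$. Schlumprecht's space $S$ [S] is the completion of $c_{00}$ under the norm satisfying
$$\|x\|=\max\Big\{\|x\|_\infty,\ \sup_{l\ge2}\|x\|_{(l)}\Big\},\qquad\|x\|_{(l)}=\frac1{f(l)}\sup_{I_1<\dots<I_l}\sum_{i=1}^l\|I_ix\|.$$
Here the $I_i$ are intervals and $Ix$ is the restriction of $x$ to $I$. The basis of $S$ is $1$-unconditional and $1$-subsymmetric, and $S$ contains no copy of $c_0$ or of any $\ell_p$ [S, AS].

**Proposition 7.** *For every $\varepsilon>0$, $S$ is saturated with $(1+\varepsilon)$-subsymmetric sequences. Hence Theorem B fails for subsymmetric sequences.*

*Proof.* Put $|x|_r=\max\{\|x\|_\infty,\sup_{l\ge r}\|x\|_{(l)}\}$. We use the following estimate of Androulakis and Schlumprecht [AS, proofs of Theorems 2.1 and 2.4, with $\varepsilon_i=2^{-i}$]. Every block sequence of $S$ has a normalized block sequence $(y_i)$ such that, for all $a\in c_{00}$ and all $r$ above an absolute constant,
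$$\|a\|\le\Big\|\sum a_iy_i\Big\|,\qquad\Big|\sum a_iy_i\Big|_r\le\beta(r)\big(\|a\|+2\|a\|_\infty\big).\tag{5.1}$$
There $\beta(r)\ge1$ is a convergent infinite product whose tails are again values of $\beta$. Thus $\inf_r\beta(r)=1$.

Fix $r$ and an integer $d$, and let $y=\sum a_iy_i$. Expand $\|y\|$ along a tree of intervals, starting from an interval containing its support. At a node $I$, stop if $\|Iy\|=|Iy|_r$ or if depth $d$ has been reached. Otherwise $\|Iy\|=\|Iy\|_{(l)}$ for some $2\le l<r$, and we take subintervals of $I$ attaining this value as its children. This gives
$$\|y\|=\sum_{I\text{ leaf}}w_I\|Iy\|.$$
There are at most $r^d$ leaves, and $w_I\le1$ is the product of the factors $1/f(l)$ along the branch to $I$.

The leaves of depth $d$ contribute at most $\kappa\|y\|$, where $\kappa=f(2)^{-d}f(r^d)$.

For a node $I$, put $A_I=\{i:\operatorname{supp}y_i\subset I\}$. At most two other vectors $y_i$ meet $I$. So (5.1) shows that every leaf of depth less than $d$ satisfies
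$$\|Iy\|=|Iy|_r\le\beta(r)\|A_Ia\|+(2+2\beta(r))\|a\|_\infty.$$
Applying the norm equation to $a$ along the same tree gives $\sum_{I\text{ leaf}}w_I\|A_Ia\|\le\|a\|$. Consequently
$$(1-\kappa)\|y\|\le\beta(r)\|a\|+r^d(2+2\beta(r))\|a\|_\infty.$$
Choose $r$ with $\beta(r)$ close to $1$, and then $d$ with $\kappa$ small. For some constant $K$ independent of $a$, we obtain
$$\|a\|\le\Big\|\sum a_iy_i\Big\|\le(1+\varepsilon/2)\|a\|+K\|a\|_\infty.$$

Choose $n\ge2$ with $Kf(n)/n\le\varepsilon/2$, and split $\mathbb N$ into consecutive intervals $B_j$ of length $n$. If $a$ is constant on each $B_j$, then $\|a\|\ge(n/f(n))\|a\|_\infty$. For such $a$,
$$\|a\|\le\Big\|\sum a_iy_i\Big\|\le(1+\varepsilon)\|a\|.$$
The norm $\|a\|$ is invariant under spreading, so the vectors $z_j=\sum_{i\in B_j}y_i$ form a $(1+\varepsilon)$-subsymmetric sequence. Since $\varepsilon$ is arbitrary, a gliding hump argument extends the conclusion from block subspaces to all subspaces. ∎

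**Proof of Corollary C.** By [P, Lemma 3.3], a space with a basis that contains a $C$-subsymmetric sequence contains a $(C+\delta)$-subsymmetric block sequence for every $\delta>0$. Apply this to the closed span of any basic sequence in $E$. Tails are subsequences, so condition (1) of Theorem A holds. ∎

**Proof of Corollary D.** If condition (1) of Theorem A fails, there is a subspace of type (III). Otherwise some subspace $M$ is filled by a Banach space, and then so is every subspace of $M$. If $M$ satisfies condition (1) of Theorem B, it has a subspace of type (I). If not, it has one of type (II).

Types (I) and (II) clearly exclude each other. Each excludes (III), by the implication (2)⇒(1) of Theorem A.

The space $\ell_2$ has type (I). By Proposition 7 and Corollary C, $S$ has a filled subspace. It contains no $c_0$ or $\ell_p$, so the argument above gives a further subspace of type (II). Tsirelson's space has no minimal subspace [CO], so it has a subspace of type (III). ∎

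**Proof of Corollary E.** Let $X$ be such a space, with normalized $1$-symmetric basis $(e_n)$. It satisfies condition (1) of Theorem B, so it contains almost isometric copies of some $\ell_p$, where $p=\infty$ stands for $c_0$. By the minimality assumption, for every $\lambda>1$ there is a $\lambda$-embedding $T$ of $X$ into that space.

Suppose $(e_n)$ is weakly null. Pass to a subsequence along which $\|Te_n\|\to b\in[\lambda^{-1},\lambda]$. Spreading a fixed $a\in c_{00}$ far out along this subsequence gives
$$\lambda^{-1}\|a\|_X\le b\|a\|_p\le\lambda\|a\|_X.$$
Letting $\lambda\to1$ yields $\|a\|_X=\|a\|_p$.

Otherwise $(e_n)$ is equivalent to the $\ell_1$ basis, and so $p=1$. Pass to a subsequence along which $Te_n\to y\in\ell_1$ coordinatewise and $\|Te_n-y\|\to b$. Spreading now gives
$$\lambda^{-1}\|a\|_X\le\Big|\sum a_i\Big|\,\|y\|+b\|a\|_1\le\lambda\|a\|_X.$$
The choices $a=(1)$, $(1,1)$ and $(1,-1)$ show that $\lambda^{-1}\le\|y\|+b\le\lambda^2b$. Hence $\lambda^{-4}\|a\|_1\le\|a\|_X\le\|a\|_1$, and we let $\lambda\to1$. ∎

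## References

Numbered statements from [AS] and [P] refer to the arXiv versions.

[AS] G. Androulakis and Th. Schlumprecht, *The Banach space $S$ is complementably minimal and subsequentially prime*, Studia Math. 156 (2003); arXiv:math/0112273.

[CF] A. C. Cáceres-Rigo and V. Ferenczi, *Tight-minimal dichotomies in Banach spaces*, arXiv:2312.00721.

[CO] P. G. Casazza and E. Odell, *Tsirelson's space and minimal subspaces*, Texas Functional Analysis Seminar 1982/83, Longhorn Notes, 61–72.

[F] V. Ferenczi, *Minimality, homogeneity and topological 0-1 laws for subspaces of a Banach space*, arXiv:math/0502054.

[FJ] T. Figiel and W. B. Johnson, *A uniformly convex Banach space which contains no $\ell_p$*, Compositio Math. 29 (1974).

[FR] V. Ferenczi and C. Rosendal, *Banach spaces without minimal subspaces*, J. Funct. Anal. 257 (2009); arXiv:0711.1350.

[FS] V. Ferenczi and Th. Schlumprecht, *Subsequential minimality in Gowers and Maurey spaces*, arXiv:1112.2411.

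[G] W. T. Gowers, *A solution to Banach's hyperplane problem*, Bull. London Math. Soc. 26 (1994).

[J] R. C. James, *Uniformly non-square Banach spaces*, Ann. of Math. 80 (1964).

[L] H. Lemberg, *Nouvelle démonstration d'un théorème de J. L. Krivine sur la finie représentation de $\ell_p$ dans un espace de Banach*, Israel J. Math. 39 (1981).

[M] B. Maurey, *A note on Gowers' dichotomy theorem*, in Convex Geometric Analysis, MSRI Publ. 34.

[P] A. M. Pelczar, *Subsymmetric sequences and minimal spaces*, Proc. Amer. Math. Soc. 131 (2003), 765–771; arXiv:math/0106023.

[S] Th. Schlumprecht, *An arbitrarily distortable Banach space*, Israel J. Math. 76 (1991).
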